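\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\MPW}{\mathrm{MPW}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\ax}[1]{\textup{\textbf{#1}}}
\newcommand{\axr}[1]{\textup{\textbf{#1}}$^{r}$}
\newcommand{\axiom}[3]{\par\medskip\noindent\emph{#1}, #2\textbf{.}\; #3\par\medskip}

\title{Restriction operators, consistency, and value for games with externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casajus, Funaki, and Huettner (2025) characterize the MPW solution for games with externalities by balanced contributions, by Sobolev consistency, and by Hart and Mas-Colell consistency, using one particular notion of a subgame. We allow every restriction operator that extends the usual subgames of TU games, linear or not, path independent or not. For each property, we give a necessary and sufficient condition for a solution to exist and identify the solution. Under monotonicity and continuity, the three properties correspond to expected utility, constant absolute risk aversion, and risk neutrality towards the partition of the outsiders. We also characterize the MPW solution without prescribing the operator, and we answer the question of whether removing one player and removing several players lead to the same notion of consistency.
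\end{abstract}

\section{Introduction}

Three classical foundations of the Shapley value compare a game with games that have fewer players: the balanced contributions property of \citet{myerson} and the consistency properties of \citet{sobolev} and of \citet{HM}. In games with externalities \citep{TL}, henceforth \emph{TUX games}, the worth of a coalition depends on how the outsiders are organized. A smaller game then has to be constructed, and \citet{DEK} call a rule for doing so a \emph{restriction operator}.

\citet{CFH25} fix one such operator, $r^\star$, and prove that all three classical characterizations carry over. Each of them leads to the solution of \citet{feldman} and \citet{MPW}, the \emph{MPW solution}. The coefficients of $r^\star$, however, are the conditional probabilities of the very distribution that defines this solution. One would therefore like to know how much of the result is due to the axioms and how much to the operator.

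\subsection{Characterizations for arbitrary restriction operators}

We call a restriction operator \emph{regular} if it gives the usual subgames in the absence of externalities. This is what makes the axioms for TUX games extensions of the classical ones. Our first contribution is to determine, for every regular operator, whether each of the three axiom systems has a solution, and what this solution is (Theorems~\ref{thm:BC}, \ref{thm:SC}, and~\ref{thm:HM}). The theorems of \citet{CFH25} are the case $r=r^\star$, and efficiency turns out to be redundant in their version of Sobolev's theorem. The three systems are strictly nested: Sobolev's is the most demanding and Myerson's the least.

Second, \citet{CFH25} show for $r^\star$ that Hart and Mas-Colell consistency for the removal of one player implies consistency for the removal of several players. They ask whether the same is true for the operators and solutions of \citet{DEK}. For solutions that are standard on two-player games, the answer is yes for every regular operator. For arbitrary solutions it can be no, and we determine the anonymous, regular, path independent operators for which it is yes (Theorem~\ref{thm:set}).

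Third, we ask only that a solution satisfy an axiom for \emph{some} regular operator. The continuous and strictly monotonic solutions obtained in this way are Shapley values of games of certainty equivalents. Balanced contributions permits state-dependent expected utility, Hart and Mas-Colell consistency forces constant absolute risk aversion, and Sobolev consistency forces risk neutrality (Theorem~\ref{thm:CE}).

Finally, we characterize the MPW solution without reference to $r^\star$. It is the only solution that is standard, satisfies the similar influence axiom of \citet{MPW}, and is Sobolev consistent for some regular operator. That operator is then necessarily $r^\star$. There are parallel results for the other two properties (Theorem~\ref{thm:MPW}).

\subsection{Relation to the Literature}

\subsubsection{Subgames and consistency}

\citet{DEK} attach a potential and a solution, the $r$-Shapley value, to every path independent operator $r$. Their potential immediately yields balanced contributions for such operators. In their Theorem~5, they characterize a class of these solutions by consistency for the removal of sets of players. \citet{CFH24} single out $r^\star$ by means of the potential. Our sufficiency proofs follow \citet{CFH25}: an operation on TUX games is shown to commute with the passage to a TU game. The main work here lies in the converse statements. \citet{huettner} studies balanced contributions in networks with externalities, where a withdrawing player is isolated and no operator has to be chosen.

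\subsubsection{Certainty equivalents}

It is known from the theory of risk measures that consistency under conditioning leads to certainty equivalents, and to exponential utility under translation invariance. \citet{KS} assume law invariance, while \citet{DM} and \citet{BDM} obtain state-dependent utility by conditioning on arbitrary information. In our setting no probability is given, and the only available conditioning is the deletion of players from a partition. We show that this suffices to apply the separability theorems of \citet{gorman} and \citet{debreu}.

\subsubsection{Characterizations of the MPW solution}

\citet{MPW} combine similar influence with linearity, efficiency, strong symmetry, and the dummy player property. Consistent random partitions appear in their work as the weights compatible with the dummy player property. Further foundations are due to \citet{SMW} and \citet{SM}. In Theorem~\ref{thm:MPW}(i), standardness and consistency replace all four of the axioms that accompany similar influence.

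\subsection{Structure of the paper}

Section~\ref{sec:def} fixes notation. Sections~\ref{sec:bc} and~\ref{sec:cons} treat balanced contributions and consistency for a given operator. In Section~\ref{sec:free}, the operator is no longer given. Section~\ref{sec:end} concludes, and the proofs are collected in the appendix.

\section{Basic definitions and notation}\label{sec:def}

The \textbf{universe of players} $\UU$ is finite or countably infinite, with $|\UU|\ge2$. All other sets of players are finite, and player sets of games are non-empty. We write $n,m,s,t$ for the sizes of $N,M,S,T$, and $S\cup i$ and $S\setminus i$ for $S\cup\{i\}$ and $S\setminus\{i\}$. For $x\in\R^N$, let $x(S)=\sum_{i\in S}x_i$.

\subsection{Games without externalities and the Shapley value}

A \textbf{TU game} on $N$ is a map $v:2^N\to\R$ with $v(\emptyset)=0$. Its subgame on $K\subseteq N$ is denoted by $v|_K$, and $v_{-i}=v|_{N\setminus i}$. The \textbf{Shapley value} \citep{shapley} is
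\[
\Sh_i(v)=\sum_{S\subseteq N\setminus i}\frac{s!\,(n-s-1)!}{n!}\bigl(v(S\cup i)-v(S)\bigr).
\]

\subsection{Games with externalities and the MPW solution}

Let $\Pi(M)$ be the set of partitions of $M$, with $\Pi(\emptyset)=\{\emptyset\}$. Deleting player $i$ from $\pi\in\Pi(M)$ gives $\pi_{-i}$. The \textbf{fiber} of $\rho\in\Pi(M\setminus i)$ is $F_i(\rho)=\{\pi\in\Pi(M):\pi_{-i}=\rho\}$.

A \textbf{TUX game} $w\in\W(N)$ assigns a worth $w(S,\pi)$ to each non-empty $S\subseteq N$ and each $\pi\in\Pi(N\setminus S)$. The empty coalition always has worth zero, and formulas for worths refer to non-empty coalitions. We put $X_M=\R^{\Pi(M)}$ and call $w[S]=w(S,\cdot)\in X_{N\setminus S}$ the \textbf{profile} of $S$. Real numbers are identified with constant profiles, so that TU games are the TUX games with constant profiles. Since $X_M=\R$ for $m\le1$, these include all games with at most two players. A \textbf{solution} $\varphi$ assigns a vector $\varphi(w)\in\R^N$ to every $w\in\W(N)$, for every $N$.

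\subsubsection{The MPW solution}

A \textbf{consistent random partition} is a family $p$ of probability distributions on the sets $\Pi(M)$ with $p(\rho)=\sum_{\pi\in F_i(\rho)}p(\pi)$ for all fibers. An example is the distribution $p^\star(\pi)=\prod_{B\in\pi}(|B|-1)!\,/\,m!$ of \citet{ewens}. The \textbf{MPW solution}, $\MPW(w)$, is the Shapley value of the TU game $S\mapsto\sum_\pi p^\star(\pi)w(S,\pi)$.

\subsubsection{Subgames for TUX games}

A \textbf{restriction operator} $r$ is a family of maps $r_i^{S,M}:X_M\to X_{M\setminus i}$, for disjoint $S\neq\emptyset$ and $M\ni i$, such that $(r_i^{S,M}z)(\rho)$ depends only on the values of $z$ on $F_i(\rho)$. We drop the superscripts when they are clear. The \textbf{subgame} $w_{-i}$ is given by $w_{-i}[S]=r_i^{S,N\setminus S}w[S]$.

The operator is \textbf{regular} if every $r_i^{S,M}$ maps each constant profile $c$ to the constant profile $c$. It is \textbf{path independent} if $(w_{-i})_{-j}=(w_{-j})_{-i}$ always holds, and \textbf{anonymous} if it commutes with renaming the players. The operator of \citet{CFH24,CFH25},
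\[
(r_i^\star z)(\rho)=\sum_{\pi\in F_i(\rho)}\frac{p^\star(\pi)}{p^\star(\rho)}\,z(\pi),
\]
has all three properties. So do the \textbf{singleton operator}, $(r_iz)(\rho)=z(\rho\cup\{\{i\}\})$, and the \textbf{maximum operator}, $(r_iz)(\rho)=\max_{\pi\in F_i(\rho)}z(\pi)$.

As we do not assume path independence, we fix an arbitrary linear order on $\UU$. The subgame $w|_K$ on $K\subseteq N$ is obtained by removing the players of $N\setminus K$ in increasing order.

\subsubsection{The $r$-Shapley value}

Removing all players of $M$ in increasing order turns a profile $z\in X_M$ of $S$ into a number $A_{S,M}(z)$. We call $A_{S,M}$ an \textbf{aggregator}. Following \citet{DEK}, the \textbf{auxiliary game} and the \textbf{$r$-Shapley value} are
\[
v_w(S)=A_{S,N\setminus S}(w[S]),\qquad \Sh^r(w)=\Sh(v_w).
\]
The aggregators of $r^\star$ are the expectations under $p^\star$, so $\Sh^{r^\star}=\MPW$. The singleton operator gives the externality-free value of \citet{PN}.

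\section{Balanced contributions}\label{sec:bc}

We first recall what is known for TU games and for $r^\star$, and then turn to all regular operators.

\subsection{The characterizations of the Shapley value and of the MPW solution}

\axiom{Efficiency}{\ax{EF}}{For all $w\in\W(N)$, we have $\sum_{i\in N}\varphi_i(w)=w(N,\emptyset)$.}

\axiom{Balanced Contributions}{\axr{BC}}{For all $w\in\W(N)$ and distinct $i,j\in N$, we have $\varphi_i(w)-\varphi_i(w_{-j})=\varphi_j(w)-\varphi_j(w_{-i})$.}

\begin{theorem}[\citealp{myerson}; \citealp{CFH25}]
On TU games with the usual subgames, efficiency and balanced contributions characterize $\Sh$. On TUX games with $r=r^\star$, they characterize $\MPW$.
\end{theorem}

\subsection{Balanced contributions for regular operators}

The relevant condition on the operator is the following one.

\axiom{Weak Path Independence}{\ax{WPI}}{For all $S$, $M$, and $i\in M$, we have $A_{S,M}=A_{S,M\setminus i}\circ r_i^{S,M}$.}

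Equivalently, $v_{w_{-i}}=(v_w)_{-i}$ for all $w$ and $i$. The order of removal may thus affect intermediate subgames, but not the number that remains once all outsiders are gone.

\begin{theorem}\label{thm:BC}
Let $r$ be regular. There is a solution that satisfies \ax{EF} and \axr{BC} if and only if $r$ satisfies \ax{WPI}. In this case, $\Sh^r$ is the unique such solution.
\end{theorem}

\begin{example}
Let $r$ take the unweighted average over each fiber, and let $z$ be the indicator of $\{\{1\},\{2,3\}\}$. Removing all three players gives $1/4$ if player $1$ goes first and $1/6$ if player $2$ goes first. Hence, for $|\UU|\ge4$, no efficient solution has balanced contributions.

Now use the singleton operator at those $\rho$ that consist of singletons, and the unweighted average at all other $\rho$. This operator satisfies \ax{WPI} and yields the externality-free value. It is not path independent for $|\UU|\ge5$: when players $3$ and $4$ are removed, the weight of $\{\{1,2,3\},\{4\}\}$ in the worth at $\{\{1,2\}\}$ is $1/4$ or $1/6$, depending on the order.
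\end{example}

\section{Consistency}\label{sec:cons}

\subsection{Reduced games and the known characterizations}

We use the reduced games of \citet{CFH25}, with $r$ in place of $r^\star$. For $w\in\W(N)$, $j\in N$, and $T\subsetneq N$, they are the games on $N\setminus j$ and $N\setminus T$ given by
\begin{align}
w^{So,\varphi}_{-j}[S]&=\lambda_S\bigl(w[S\cup j]-\varphi_j(w)\bigr)+(1-\lambda_S)\,w_{-j}[S],\qquad \lambda_S=\frac{s}{n-1},\label{eq:So}\\
w^{HM,\varphi}_{-T}[S]&=w[S\cup T]-\sum_{j\in T}\varphi_j(w|_{S\cup T}).\label{eq:HM}
\end{align}
For TU games and regular $r$, these are the classical reduced games.

\axiom{$2$-Standardness}{\ax{2S}}{On two-player games, $\varphi$ is the Shapley value.}

\axiom{Sobolev Consistency}{\axr{SC}}{For all $w\in\W(N)$ and distinct $i,j\in N$, we have $\varphi_i(w)=\varphi_i(w^{So,\varphi}_{-j})$.}

\axiom{HM Consistency}{\axr{HMC}}{For all $w\in\W(N)$ and distinct $i,j\in N$, we have $\varphi_i(w)=\varphi_i(w^{HM,\varphi}_{-j})$.}

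\axiom{Set HM Consistency}{\axr{SHMC}}{For all $w\in\W(N)$, $T\subsetneq N$, and $i\in N\setminus T$, we have $\varphi_i(w)=\varphi_i(w^{HM,\varphi}_{-T})$.}

\begin{theorem}[\citealp{sobolev}; \citealp{HM}; \citealp{CFH25}]
On TU games, $\Sh$ is characterized by efficiency, $2$-standardness, and Sobolev consistency. It is also characterized by $2$-standardness and either version of HM consistency. On TUX games with $r=r^\star$, the same statements hold for $\MPW$.
\end{theorem}

\subsection{Sobolev consistency for regular operators}

Consistency moves players into and out of coalitions, and it combines profiles. This puts two further demands on the aggregators.

\axiom{Coalition Independence}{\ax{CI}}{The aggregator $A_{S,M}$ does not depend on $S$.}

\axiom{Additivity}{\ax{AD}}{If $S\cup M\ne\UU$, then $A_{S,M}(y+z)=A_{S,M}(y)+A_{S,M}(z)$ for all $y,z\in X_M$.}

The proviso $S\cup M\neq\UU$ matters only in a finite universe, where a game on $\UU$ is never a reduced game.

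\begin{theorem}\label{thm:SC}
Let $r$ be regular. There is a solution that satisfies \ax{2S} and \axr{SC} if and only if $r$ satisfies \ax{WPI}, \ax{CI}, and \ax{AD}. In this case, $\Sh^r$ is the unique such solution.
\end{theorem}

\subsection{Hart and Mas-Colell consistency for regular operators}

The reduced game (\ref{eq:HM}) only shifts profiles by constants. Accordingly, a weaker condition replaces additivity.

\axiom{Translation Invariance}{\ax{TI}}{If $S\cup M\ne\UU$, then $A_{S,M}(z+c)=A_{S,M}(z)+c$ for all $z\in X_M$ and $c\in\R$.}

\begin{theorem}\label{thm:HM}
Let $r$ be regular. There is a solution that satisfies \ax{2S} and \axr{HMC} if and only if $r$ satisfies \ax{WPI}, \ax{CI}, and \ax{TI}. In this case, $\Sh^r$ is the unique such solution, and it satisfies \axr{SHMC}.
\end{theorem}

In particular, the order fixed on $\UU$ affects neither existence nor the solution. For regular operators, \ax{AD} implies \ax{TI}, so the three theorems fit together.

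\begin{corollary}
Let $r$ be regular and let $\varphi$ satisfy \ax{2S}. Then \axr{SC} implies \axr{HMC}, and \axr{HMC} implies \ax{EF} and \axr{BC}.
\end{corollary}

\begin{example}\label{ex:strict}
For $|\UU|\ge4$, neither implication can be reversed. The maximum operator satisfies \ax{WPI}, \ax{CI}, and \ax{TI}, but not \ax{AD}. The operator that uses $r^\star$ for $s=1$ and the singleton operator for $s\ge2$ is linear, regular, anonymous, and path independent, but violates \ax{CI}.
\end{example}

\subsection{Removing one player or several players}

We now take up the question of \citet{CFH25}. For solutions that need not be standard, the answer depends on the single steps of the operator and not only on its aggregators.

\axiom{Stepwise Invariance}{\ax{SWI}}{For all $S$, $M$, $l\in M$, and $j\notin S\cup M$, we have $r_l^{S,M}(z-c)=r_l^{S\cup j,M}(z)-c$ for all $z\in X_M$ and $c\in\R$.}

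\begin{theorem}\label{thm:set}
Let $r$ be a restriction operator.

(i) At most one solution satisfies \ax{2S} and \axr{HMC}. If $r$ is regular, or if some solution satisfies \ax{2S} and \axr{SHMC}, then \axr{HMC} and \axr{SHMC} are equivalent for solutions that satisfy \ax{2S}.

(ii) If $r$ is path independent and satisfies \ax{SWI}, then \axr{HMC} and \axr{SHMC} are equivalent for all solutions.

(iii) If $r$ is regular, anonymous, and path independent, but violates \ax{SWI}, then some efficient solution satisfies \axr{HMC} and violates \axr{SHMC}.
\end{theorem}

By (i), any characterization by \ax{2S} and \axr{SHMC}, which is the type given by \citet{DEK}, remains valid when players are removed one at a time. Part (ii) extends the argument of \citet{CFH25} for $r^\star$, and (iii) is its converse. Part (iii) applies, for instance, to the second operator in Example~\ref{ex:strict}. Its proof uses a well-ordering of the set of games.

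\begin{remark}
Let $|\UU|\ge4$. The equivalence in (i) can fail without a hypothesis on $r$. Put $w_{-i}[N\setminus i]=2w[N\setminus i]$, and let all other profiles of $w_{-i}$ be zero. This operator is path independent. Let $\varphi$ be standard for $n=2$ and divide $w(N,\emptyset)$ equally otherwise. Then $\varphi$ satisfies \axr{HMC}, because singletons have worth zero in the reduced games of three-player games. Now let $N=\{1,2,3,4\}$, let $\{1,2,3\}$ have worth $1$, and let all other worths be zero. Removing $\{2,3\}$ changes the payoff of player $1$ from $0$ to $-1/6$.

Anonymity cannot be dropped from (iii). The proof of (ii) works even if \ax{SWI} fails for one player $j$. This happens if $r^\star$ is used for the coalitions that contain this player and the singleton operator for all others.
\end{remark}

\section{Solutions without a given restriction operator}\label{sec:free}

\subsection{Monotonic solutions}

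\axiom{Monotonicity}{\ax{MO}}{Raising a single worth $w(S,\pi)$ does not lower the payoff of any member of $S$.}

\axiom{Strict Monotonicity}{\ax{SMO}}{Raising a single worth $w(S,\pi)$ raises the payoff of every member of $S$.}

\axiom{Continuity}{\ax{CO}}{The solution is continuous on each $\W(N)$.}

A \textbf{utility system} consists of continuous, strictly increasing functions $u_{S,\pi}:\R\to\R$, one for each $S\neq\emptyset$ and each partition $\pi$ of a set disjoint from $S$, such that $u_{S,\rho}=\sum_{\pi\in F_i(\rho)}u_{S,\pi}$ for all fibers. Define $\Sh^u(w)$ as the Shapley value of the game of certainty equivalents
\[
S\mapsto u_{S,\emptyset}^{-1}\Bigl(\sum_{\pi\in\Pi(N\setminus S)}u_{S,\pi}\bigl(w(S,\pi)\bigr)\Bigr).
\]
For a consistent random partition $p$ and $\theta\in\R$, define $\Sh^{p,\theta}(w)$ as the Shapley value of
\[
S\mapsto\frac1\theta\log\sum_\pi p(\pi)e^{\theta w(S,\pi)}\quad(\theta\ne0),\qquad S\mapsto\sum_\pi p(\pi)w(S,\pi)\quad(\theta=0).
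\]

\begin{theorem}\label{thm:CE}
Let $\UU$ be infinite.

(i) A solution satisfies \ax{CO}, \ax{SMO}, \ax{EF}, and \axr{BC} for some regular $r$ if and only if it is $\Sh^u$ for some utility system $u$.

(ii) A solution satisfies \ax{SMO}, \ax{2S}, and \axr{HMC} for some regular $r$ if and only if it is $\Sh^{p,\theta}$ for some $\theta\in\R$ and some consistent random partition $p$ with $p(\pi)>0$ for all $\pi$.

(iii) A solution satisfies \ax{MO}, \ax{2S}, and \axr{SC} for some regular $r$ if and only if it is $\Sh^{p,0}$ for some consistent random partition $p$.

In (i) and (ii), the operator is determined by the solution and is path independent.
\end{theorem}

Under either consistency property, all coalitions must therefore hold the same beliefs and have the same attitude to risk. If the solution is also anonymous, then $p$ is exchangeable, and hence a mixture of the paintbox partitions of \citet{kingman}. The maximum operator shows that \ax{SMO} cannot be weakened to \ax{MO} in (i) and (ii).

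\subsection{Characterizations of the MPW solution}

The next axiom is due to \citet{MPW}. Call $\pi,\pi'\in\Pi(M)$ \textbf{$ij$-adjacent} if $\pi'$ arises from $\pi$ by merging the singleton blocks $\{i\}$ and $\{j\}$.

\axiom{Similar Influence}{\ax{SI}}{If $\pi,\pi'\in\Pi(N\setminus S)$ are $ij$-adjacent, then interchanging the worths $w(S,\pi)$ and $w(S,\pi')$ does not change the payoffs of $i$ and $j$.}

For the two less demanding systems, we also need that costs and gains be treated alike. We identify $d\in\R^N$ with the additive TU game $S\mapsto d(S)$.

\axiom{Sign Symmetry}{\ax{SS}}{For all $w$, we have $\varphi(-w)=-\varphi(w)$.}

\axiom{Cost--Savings Invariance}{\ax{CS}}{For all $w\in\W(N)$ and $d\in\R^N$, we have $\varphi(d-w)=d-\varphi(w)$.}

\begin{theorem}\label{thm:MPW}
Let $|\UU|\ge4$ and let $r$ be regular. Each of the following statements holds if and only if $\varphi=\MPW$ and $r=r^\star$.

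(i) $\varphi$ satisfies \ax{SI}, \ax{2S}, and \axr{SC}.

(ii) $\varphi$ satisfies \ax{SI}, \ax{SS}, \ax{2S}, and \axr{HMC}.

(iii) $\varphi$ satisfies \ax{SI}, \ax{CS}, \ax{EF}, and \axr{BC}.
\end{theorem}

No linearity, anonymity, monotonicity, or continuity is assumed of either $\varphi$ or $r$. The externality-free value shows that \ax{SI} is needed. The solutions $\Sh^{p^\star,\theta}$ with $\theta\neq0$ show that \ax{SS} is needed in (ii). The utility system $u_{S,\pi}(\xi)=p^\star(\pi)\xi^3$ shows that \ax{SS} cannot replace \ax{CS} in (iii).

\section{Concluding Remarks}\label{sec:end}

Balanced contributions and the two consistency properties single out the same solution on TU games. With externalities they separate, and each places its own demands on the way a coalition evaluates the possible partitions of the outsiders. None of them selects the Ewens distribution. That selection is made by similar influence, which then also determines the subgames.

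Two questions are not settled here. We have not classified the non-regular operators that admit a solution. Also, the exact condition for the equivalence of the two versions of HM consistency for all solutions is established only among anonymous, regular, path independent operators.

\appendix
\section{Appendix}

\subsection{Preliminaries}

For $z\in X_{N\setminus T}$, let $z\delta_T$ be the game in which $T$ has the profile $z$ and all other profiles are zero. For $z=1$, this is the Dirac TU game $\delta_T$. For TU games on $N$ and distinct $i,k\in N$, the definition of $\Sh$ gives
\begin{equation}\label{eq:diff}
\Sh_i(v)-\Sh_k(v)=\sum_{R\subseteq N\setminus\{i,k\}}\frac{|R|!\,(n-2-|R|)!}{(n-1)!}\bigl(v(R\cup i)-v(R\cup k)\bigr).
\end{equation}
Hence, payoff differences are unaffected by adding a game whose worths depend only on coalition size. In particular, they do not depend on $v(N)$.

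For $\emptyset\ne T\subsetneq N$ and $m=n-t$, the vector $\Sh(\delta_T)$ is a positive constant on $T$ and a negative constant on $N\setminus T$. The two constants differ by
\[
\kappa(t,m)=\frac{(t-1)!\,(m-1)!}{(t+m-1)!}.
\]

We often use the following observation, which we call \emph{gluing}. Let $n\ge3$ and $x,x'\in\R^N$. If $x-x'$ is constant on $N\setminus k$ and on $N\setminus l$ for some $k\neq l$, then it is constant on $N$. If in addition $x(N)=x'(N)$, then $x=x'$.

Let $r$ be regular. Then $A_{S,M}(c)=c$, and $A_{S,M}$ is the identity for $m\le1$. The conditions \ax{WPI}, \ax{CI}, \ax{AD}, and \ax{TI} are thus trivial for $m\le1$, and $\Sh^r$ satisfies \ax{2S}. For $y\in X_{M\setminus i}$, the profile $y^\uparrow(\pi)=y(\pi_{-i})$ is constant on each fiber, so $r_iy^\uparrow=y$. In particular, $r_i$ is onto.

Given a partition of $N$ into $T$ and $M$ and a profile $z\in X_M$, we write
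\begin{equation}\label{eq:a}
a_l=A_{T,M\setminus l}(r_lz)\qquad(l\in M).
\end{equation}
Since $A_{T,M}(z)=a_{\min M}$, \ax{WPI} holds on $\W(N)$ if and only if the numbers $a_l$ coincide for all $T$ and $z$.

\begin{lemma}\label{lem:EF}
For every restriction operator, \ax{2S} together with either \axr{SC} or \axr{HMC} implies \ax{EF}.
\end{lemma}

\emph{Proof.} In both reduced games, $N\setminus j$ has the worth $w(N,\emptyset)-\varphi_j(w)$. Let $c\in\R$, and consider the game on $\{i,j\}$ in which $\{i\}$ and $\{i,j\}$ have worth $c$ and $\{j\}$ has worth $0$. Its payoffs are $(c,0)$, and removing $j$ leaves the one-player game with worth $c$. So \ax{EF} holds for $n=1$. For larger $n$, consistency and induction give $\sum_{i\ne j}\varphi_i(w)=w(N,\emptyset)-\varphi_j(w)$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:BC}}

\emph{Existence:} Under \ax{WPI}, we have $\Sh^r(w_{-j})=\Sh((v_w)_{-j})$. So $\Sh^r$ inherits \ax{EF} and \axr{BC} from $\Sh$.

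\emph{Necessity and uniqueness:} Let $\varphi$ satisfy \ax{EF} and \axr{BC}. We show by induction on $n$ that \ax{WPI} and $\varphi=\Sh^r$ hold on $\W(N)$. \emph{Induction basis:} For $n=1$, this follows from \ax{EF}.

\emph{Induction step:} Let $N$ be partitioned into $T$ and $M$ with $m\ge2$, and put $w=z\delta_T$ and $x=\varphi(w)$. For $i\in T$, the game $w_{-i}$ is null. For $l\in M$, the auxiliary game of $w_{-l}$ is $a_l\delta_T$. Let $\alpha>0$ and $-\beta<0$ be the two values of $\Sh(\delta_T)$ on $n-1$ players. For $i\in T$ and distinct $k,l\in M$, \axr{BC} and the induction hypothesis give
\[
x_i-x_l=\alpha a_l,\qquad x_k-x_l=\beta(a_k-a_l).
\]
The first equation, used for $k$ and for $l$, gives $x_k-x_l=\alpha(a_l-a_k)$. Hence $a_k=a_l$, and \ax{WPI} holds on $\W(N)$. For arbitrary $w\in\W(N)$, we now get
\[
\varphi_i(w)-\varphi_j(w)=\Sh_i((v_w)_{-j})-\Sh_j((v_w)_{-i})=\Sh_i(v_w)-\Sh_j(v_w),
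\]
and \ax{EF} completes the step.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:SC}}

\emph{Existence:} An additive map commutes with rational scalars. Let $\varphi=\Sh^r$, and apply $A_{S,M}$ with $M=N\setminus(S\cup j)$ to (\ref{eq:So}). By \ax{AD}, \ax{CI}, and \ax{WPI}, the result is
\[
\lambda_S\bigl(v_w(S\cup j)-\Sh_j(v_w)\bigr)+(1-\lambda_S)v_w(S).
\]
So the auxiliary game of the reduced game is the reduced game of $v_w$, and $\Sh^r$ inherits \axr{SC} from $\Sh$.

\emph{Necessity and uniqueness:} Let $\varphi$ satisfy \ax{2S} and \axr{SC}. It is efficient by Lemma~\ref{lem:EF}. We prove the following by induction on $n$: \ax{WPI} and $\varphi=\Sh^r$ hold on $\W(N)$, and whenever $N$ is the disjoint union of $S\neq\emptyset$, $M$, and $\{j\}$, the map $A_{S,M}$ is additive and equals $A_{S\cup j,M}$. These statements imply \ax{CI} and \ax{AD}. \emph{Induction basis:} They are clear for $n\le2$.

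\emph{Induction step:} Let $n\ge3$. Given $w\in\W(N)$, write $x=\varphi(w)$, and let $v^j$ be the auxiliary game of $w^{So,\varphi}_{-j}$. By \axr{SC} and the induction hypothesis, $x$ agrees with $\Sh(v^j)$ on $N\setminus j$.

\emph{Step 1: $A_{S,M}$ is translation invariant for every decomposition $N=S\cup M\cup j$.} We use a second induction, on $m$, the case $m\le1$ being trivial. Let $m\ge2$, $T=S\cup j$, and $w=z\delta_T+c\delta_N$. We fix $z$ and let $c$ vary.

Let $l\in M$. As $A_{T,M\setminus l}$ is translation invariant, we have for $R\subsetneq N\setminus l$
\[
v^l(R)=-\lambda_Rx_l+\delta_T(R)\,A_{T,M\setminus l}\bigl((1-\lambda_T)r_lz\bigr).
\]
The first term depends only on $|R|$, and the second does not depend on $c$. By (\ref{eq:diff}) and gluing, the differences between the coordinates of $x$ do not depend on $c$. By \ax{EF}, the payoff $x_j$ therefore runs through all of $\R$ as $c$ does.

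Next, $v^j(R)=-\lambda_Rx_j$ for all $R\subsetneq N\setminus j$ other than $S$. For $i\in S$ and $k\in M$, this gives
\[
x_i-x_k=\kappa(s,m)\bigl(A_{S,M}(\lambda_Sz-\lambda_Sx_j)+\lambda_Sx_j\bigr).
\]
The left-hand side does not depend on $c$. Since $z$ is arbitrary and $\lambda_S>0$, the claim follows.

By Step 1 and (\ref{eq:diff}), for every $w\in\W(N)$ and $j\in N$, the vector $x-\Sh(\tilde v^j)$ is constant on $N\setminus j$, where
\[
\tilde v^j(R)=A_{R,N\setminus(R\cup j)}\bigl(\lambda_Rw[R\cup j]+(1-\lambda_R)r_jw[R]\bigr).
\]

\emph{Step 2: These maps $A_{S,M}$ are additive.} Let $m\ge2$ and $w=z\delta_{S\cup j}+y\delta_S$, and choose $i\in S$ and distinct $k,l\in M$. The game $\tilde v^l$ vanishes except at $S\cup j$, where it depends only on $z$, and at $S$, where it depends only on $y$. So $x_i-x_k=f(z)+g(y)$ for some maps with $f(0)=g(0)=0$. The game $\tilde v^j$ vanishes except at $S$. Hence
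\[
f(z)+g(y)=\kappa(s,m)\,A_{S,M}\bigl(\lambda_Sz+(1-\lambda_S)r_jy\bigr).
\]
Setting $y=0$ or $z=0$ identifies $f$ and $g$. As $0<\lambda_S<1$ and $r_j$ is onto, $A_{S,M}$ is additive.

\emph{Step 3: Weak path independence and coalition independence.} Let $N$ be partitioned into $T$ and $M$ with $m\ge2$, and let $w=z\delta_T$. By Step 2,
\[
\tilde v^l=\frac{m-1}{n-1}\,a_l\,\delta_T\quad(l\in M),\qquad
\tilde v^j=\frac{t-1}{n-1}\,A_{T\setminus j,M}(z)\,\delta_{T\setminus j}\quad(j\in T),
\]
where the second game is null if $t=1$. The second formula shows that $x$ is constant on $M$. The first gives, for $i\in T$ and $k\in M\setminus l$,
\[
x_i-x_k=\frac{m-1}{n-1}\,\kappa(t,m-1)\,a_l=\kappa(t,m)\,a_l.
\]
So all $a_l$ equal $A_{T,M}(z)$. If $t\ge2$ and $i\in T\setminus j$, the second formula likewise gives $x_i-x_k=\kappa(t,m)A_{T\setminus j,M}(z)$. Thus $A_{T\setminus j,M}=A_{T,M}$.

\emph{Step 4: The solution.} For arbitrary $w\in\W(N)$, Steps 2 and 3 give $\tilde v^j(R)=\lambda_Rv_w(R\cup j)+(1-\lambda_R)v_w(R)$. This differs from the Sobolev reduced game of $v_w$ under $\Sh$ by a term that depends only on $|R|$. So $x-\Sh(v_w)$ is constant on each $N\setminus j$, and gluing gives $x=\Sh(v_w)$.\hfill$\square$

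\subsection{Proof of Theorem~\ref{thm:HM}}

\emph{Existence:} Under \ax{WPI}, the auxiliary game of $w|_K$ is $v_w|_K$. Let $\varphi=\Sh^r$ and $T\neq\emptyset$, and apply $A_{S,M}$ with $M=N\setminus(S\cup T)$ to (\ref{eq:HM}). By \ax{TI} and \ax{CI}, the result is $v_w(S\cup T)-\sum_{j\in T}\Sh_j(v_w|_{S\cup T})$. So $\Sh^r$ inherits \axr{SHMC} from $\Sh$.

\emph{Necessity and uniqueness:} Let $\varphi$ satisfy \ax{2S} and \axr{HMC}. It is efficient by Lemma~\ref{lem:EF}. We prove by induction on $n$ that \ax{WPI} and $\varphi=\Sh^r$ hold on $\W(N)$, and that
\begin{equation}\label{eq:H}
A_{S,M}(z-c)=A_{S\cup j,M}(z)-c\qquad(z\in X_M,\ c\in\R)
\end{equation}
whenever $N$ is the disjoint union of $S\ne\emptyset$, $M$, and $\{j\}$. Taking $c=0$ in (\ref{eq:H}) gives \ax{CI}, and then (\ref{eq:H}) gives \ax{TI}. \emph{Induction basis:} The statements are clear for $n\le2$.

\emph{Induction step:} Let $n\ge3$. Given $w\in\W(N)$, write $x=\varphi(w)$, and let $v^j$ be the auxiliary game of $w^{HM,\varphi}_{-j}$. Again $x$ agrees with $\Sh(v^j)$ on $N\setminus j$. In Steps 1 and 2, $N$ is partitioned into $T$ and $M$ with $m\ge2$.

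\emph{Step 1: Weak path independence.} Let $w=z\delta_T$. For $K\subsetneq N$, the game $w|_K$ is null if $T\not\subseteq K$. Otherwise, its auxiliary game is $a_{\min(N\setminus K)}\delta_T$, by \ax{WPI} for smaller games.

Choose $i\in T$ and players $k,l\in M$ who are consecutive in the order of $M$. For $R\subseteq N\setminus\{i,k,l\}$ and distinct $e,f\in\{i,k,l\}$, the set $R\cup\{e,f\}$ differs from $T$. So $v^e(R\cup f)=-\varphi_e(w|_{R\cup\{e,f\}})$. Use (\ref{eq:diff}) to compute $x_i-x_k$ from $v^l$, $x_k-x_l$ from $v^i$, and $x_l-x_i$ from $v^k$, and add the results. As $w|_{R\cup\{k,l\}}$ is null, we obtain
\[
0=\sum_{R\subseteq N\setminus\{i,k,l\}}\omega_R\Bigl((\varphi_i-\varphi_l)(w|_{R\cup\{i,l\}})-(\varphi_i-\varphi_k)(w|_{R\cup\{i,k\}})\Bigr)
\]
with weights $\omega_R>0$. The term in large parentheses vanishes unless $T\subseteq R\cup i$. In that case, it equals
\[
\kappa(t,|R|+2-t)\bigl(a_{\min(L\cup k)}-a_{\min(L\cup l)}\bigr),\qquad L=N\setminus(R\cup\{i,k,l\})\subseteq M.
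\]
Since $k$ and $l$ are consecutive, the last factor is either $0$ or $a_k-a_l$, and it is $a_k-a_l$ for $L=\emptyset$. Hence $a_k=a_l$. So all the numbers (\ref{eq:a}) coincide, and \ax{WPI} holds on $\W(N)$.

Consequently, for every $w\in\W(N)$ and $v=v_w$,
\begin{equation}\label{eq:vj}
v^j(R)=A_{R,N\setminus(R\cup j)}\bigl(w[R\cup j]-\Sh_j(v|_{R\cup j})\bigr)\qquad(R\subsetneq N\setminus j).
\end{equation}
If $w[R\cup j]$ is constant, this is $v^{HM,\Sh}_{-j}(R)$.

\emph{Step 2: Equation (\ref{eq:H}).} Let $T=S\cup j$ and $w=z\delta_T+\gamma\delta_{\{j\}}$. Choose $\gamma$ such that $\Sh_j(v|_T)=(A_{T,M}(z)+\gamma)/t$ equals $c$. For $l\in M$, the games $v^l$ and $v^{HM,\Sh}_{-l}$ agree except possibly at the grand coalition. By (\ref{eq:diff}) and gluing, $x=\Sh(v)$.

The games $v^j$ and $v^{HM,\Sh}_{-j}$ therefore have the same Shapley value and the same worth of the grand coalition. By (\ref{eq:vj}), they differ by a multiple of $\delta_S$. As $\Sh(\delta_S)\ne0$, they are equal. Their equality at $S$ is (\ref{eq:H}).

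\emph{Step 3: The solution.} For arbitrary $w\in\W(N)$, equations (\ref{eq:H}) and (\ref{eq:vj}) show that $v^j$ and $v^{HM,\Sh}_{-j}$ agree except possibly at the grand coalition, for every $j$. Gluing gives $x=\Sh(v_w)$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:set}(i) and (ii)}

Clearly, \axr{SHMC} implies \axr{HMC}.

(i) Let $\varphi$ and $\psi$ satisfy \ax{2S} and \axr{HMC}. Both are efficient by Lemma~\ref{lem:EF}. We claim that $\varphi(w)-\psi(w')$ is a constant vector whenever $w,w'\in\W(N)$ differ at most in the worth of $N$. For $w=w'$, this gives $\varphi(w)=\psi(w)$.

The claim holds for $n\le2$. For $n\ge3$, the games $w$ and $w'$ have the same proper subgames, on which $\varphi=\psi$ by induction. So their reduced games without $j$, formed with $\varphi$ and $\psi$ respectively, differ at most in the worth of $N\setminus j$. By induction, $\varphi(w)-\psi(w')$ is constant on each $N\setminus j$, and gluing proves the claim. The second sentence of (i) follows from this uniqueness and Theorem~\ref{thm:HM}.

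(ii) Let $\varphi$ satisfy \axr{HMC}, and abbreviate $H_Tw=w^{HM,\varphi}_{-T}$. For distinct $j,l\in N$ and $S\subseteq N\setminus\{j,l\}$, put $M=N\setminus(S\cup j)$ and $c=\varphi_j(w|_{S\cup j})$. By path independence,
\begin{equation}\label{eq:comm}
(H_jw)_{-l}[S]=r_l^{S,M}\bigl(w[S\cup j]-c\bigr),\qquad H_j(w_{-l})[S]=r_l^{S\cup j,M}\bigl(w[S\cup j]\bigr)-c.
\end{equation}
Under \ax{SWI}, the two agree. Iterating, we get $(H_jw)|_{K\setminus j}=H_j(w|_K)$ for $K\supsetneq\{j\}$.

Let $t\ge2$ and $j\in T$. For $k\in T\setminus j$ and $S\subseteq N\setminus T$, \axr{HMC} now gives
\[
\varphi_k\bigl((H_jw)|_{(S\cup T)\setminus j}\bigr)=\varphi_k\bigl(H_j(w|_{S\cup T})\bigr)=\varphi_k(w|_{S\cup T}).
\]
Inserting this into (\ref{eq:HM}) yields $H_{T\setminus j}H_jw=H_Tw$. Induction on $t$ proves \axr{SHMC}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:set}(iii)}

We keep the notation $H_T$. A \emph{partial solution} is a set $D$ of games, of cardinality less than the continuum, together with an efficient payoff vector $\varphi(w)$ for each $w\in D$. It is \emph{closed} if, for each $w\in D$, all subgames of $w$ and all games $H_jw$ belong to $D$, and $\varphi(H_jw)$ is the restriction of $\varphi(w)$. Let $G(D)$ be the set of worths of the grand coalitions of the games in $D$. The \emph{descendants} of $w$ are the games $H_{j_q}\cdots H_{j_1}w$ with $q\ge1$.

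\begin{lemma}\label{lem:ext}
Let $r$ be path independent, let $D$ be closed, and let $w\in\W(N)\setminus D$. There is a closed extension $D_0$ of $D$, by finitely many games on proper subsets of $N$, with the following property. Call $x\in\R^N$ admissible if $x(N)=w(N,\emptyset)$ and $x(K)\notin G(D_0)$ for all $\emptyset\ne K\subsetneq N$. For every admissible $x$, there is a closed extension $D_1$ of $D_0$ with $\varphi(w)=x$ whose new games are $w$ and its descendants.

Admissible vectors exist. If $n\ge2$, they can be chosen to avoid any given payoff for any given player.
\end{lemma}

\emph{Proof.} We use induction on $n$, the case $n=1$ being trivial. The \emph{truncation} of a game consists of all its worths except that of the grand coalition. The truncation of a game $y$ determines the proper subgames of $y$. Together with the payoffs in these subgames, it also determines the truncations of the games $H_jy$.

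By the induction hypothesis, we can add the proper subgames of $w$ to $D$, one after another. This determines the truncations of the games $H_jw$. We then add their proper subgames, and so on. After finitely many steps, we reach a closed $D_0$ that determines the truncations of all descendants of $w$ and contains all their proper subgames. No payoff for $w$ has been chosen so far.

Let $x$ be admissible and put $\varphi(w)=x$. Complete the truncation of each descendant with player set $K$ by the worth $x(K)$, and assign to it the restriction of $x$ to $K$. None of these games lies in $D_0$, since $x(K)\notin G(D_0)$. Descendants that coincide receive the same payoffs. The extension is thus well defined, and it is closed by construction.

Finally, let $x$ move along a line of efficient vectors with direction $(n-1,-1,\dots,-1)$. Each $x(K)$ with $\emptyset\neq K\subsetneq N$ is a non-constant affine function on this line. So fewer than continuum many points are excluded.\hfill$\square$

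\medskip

Every closed partial solution extends to an efficient solution that satisfies \axr{HMC}. To see this, well-order the set of games so that each game has fewer than continuum many predecessors. Add the games in this order by Lemma~\ref{lem:ext}, skipping those already present and taking unions at limit stages. Each step adds finitely many games, so the cardinality condition is preserved. It therefore suffices to construct a closed partial solution that violates \axr{SHMC}.

Suppose that $r_l^{S,M}(z-c)\ne r_l^{S\cup j,M}(z)-c$. By regularity, $m\ge2$. Let $N=S\cup M\cup j$, choose $k\in M\setminus l$, and let $z'$ arise from $z$ by renaming $k$ as $j$. Put
\[
w=z\delta_{S\cup j}+z'\delta_{S\cup k}+\gamma\delta_{\{j\}}+\gamma\delta_{\{k\}}.
\]
The subgames $w|_{S\cup j}$ and $w|_{S\cup k}$ are TU games. Choose $\gamma$ such that $\Sh_j(w|_{S\cup j})=c$. By anonymity, $\Sh_k(w|_{S\cup k})=c$ as well. Let $D$ be the finite set of TU games generated from these two by taking subgames and reduced games under $\Sh$, and put $\varphi=\Sh$ on $D$. Then $D$ is closed. We extend it four times.

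First, add $w_{-l}$, which is not in $D$ because its player set contains both $j$ and $k$. Let $x$, $D_0$, and $D_1$ be as in Lemma~\ref{lem:ext}. The games $y^j=(H_jw)_{-l}$ and $y^k=(H_kw)_{-l}$ are now determined, since they involve only payoffs in subgames of $w_{-l}$. By regularity, the grand coalition of $y^j$ has the worth $w[N\setminus l]-x_j=x(N\setminus\{j,l\})$. So $y^j\notin D_0$. The only game in $D_1\setminus D_0$ with the same player set is $H_j(w_{-l})$, and it differs from $y^j$ at $S$ by (\ref{eq:comm}). Hence $y^j\notin D_1$. By anonymity, the same argument gives $y^k\notin D_1$.

Second, add $y^j$ with $\varphi_k(y^j)\ne x_k$. This only adds games without player $j$, so we can then add $y^k$ with $\varphi_j(y^k)\ne x_j$. Both games have at least two players, as Lemma~\ref{lem:ext} requires.

Third, add $w$, and let $x'$, $D_0'$, and $D_1'$ be as in Lemma~\ref{lem:ext}. For $K=N\setminus\{j,k,l\}\supseteq S$, we have
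\begin{align*}
H_{\{j,k\}}w[K]&=w[N\setminus l]-x_j-x_k,\\
H_kH_jw[K]&=w[N\setminus l]-x_j-\varphi_k(y^j),\\
H_jH_kw[K]&=w[N\setminus l]-x_k-\varphi_j(y^k).
\end{align*}
So $H_{\{j,k\}}w$ is not a descendant of $w$. Its grand coalition has the worth $x'(N\setminus\{j,k\})\notin G(D_0')$. Hence $H_{\{j,k\}}w\notin D_1'$.

Fourth, add $H_{\{j,k\}}w$, which has at least two players, with a payoff for $l$ different from $x'_l$. This violates \axr{SHMC}.\hfill$\square$

\subsection{Additive separability of the aggregators}

A function on $X_M$ is \emph{additively separable} if it is a sum of functions of single coordinates. Let $e_\pi\in X_M$ be the indicator of $\pi$. In this subsection and the next, we fix $S$ and write $A_M$ for $A_{S,M}$.

\begin{lemma}\label{lem:sep}
Let $r$ be regular and satisfy \ax{WPI}, and let $h:\R\to\R$ satisfy $h(0)=0$. Suppose that $h\circ A_L$ is additively separable for all two-player sets $L$ disjoint from $S$. For $\pi\in\Pi(M)$, put $u_\pi(\xi)=h(A_M(\xi e_\pi))$. Then, for all $M$ disjoint from $S$, all $z\in X_M$, and all fibers,
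\begin{equation}\label{eq:sep}
h(A_M(z))=\sum_{\pi\in\Pi(M)}u_\pi(z(\pi)),\qquad u_\rho\bigl((r_iz)(\rho)\bigr)=\sum_{\pi\in F_i(\rho)}u_\pi(z(\pi)).
\end{equation}
In particular, $u_\rho=\sum_{\pi\in F_i(\rho)}u_\pi$.
\end{lemma}

\emph{Proof.} We prove the first equation by induction on $m$. It holds for $m\le2$. Let $m\ge3$ and let $\pi\ne\pi'$ be in $\Pi(M)$. Some two players share a block in exactly one of these partitions. For a third player $i$, we have $\pi_{-i}\ne\pi'_{-i}$. By \ax{WPI} and induction,
\[
h(A_M(z))=\sum_{\rho\in\Pi(M\setminus i)}u_\rho\bigl((r_iz)(\rho)\bigr),
\]
and no summand depends on both $z(\pi)$ and $z(\pi')$. So the effect on $h\circ A_M$ of changing $z(\pi)$ does not depend on $z(\pi')$. This holds for all $\pi'\neq\pi$. Changing the coordinates from $0$ to $z$ one at a time gives the first equation.

For the second, we may assume that $z$ vanishes outside $F_i(\rho)$. Then $r_iz=(r_iz)(\rho)\,e_\rho$ by regularity, and the claim follows from $A_M(z)=A_{M\setminus i}(r_iz)$. Constant profiles $z$ give the last statement.\hfill$\square$

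\medskip

The next lemma is the usual uniqueness property of additive representations.

\begin{lemma}\label{lem:uniq}
Let $A:\R^2\to\R$ and $g,h:\R\to\R$ be continuous and strictly increasing in each argument, with $A(c,c)=c$ for all $c$ and $g(0)=h(0)=0$. If $g\circ A$ and $h\circ A$ are additively separable, then $g=\gamma h$ for some $\gamma>0$.
\end{lemma}

\emph{Proof.} The ranges $I_1$ of $h(A(\cdot,0))$ and $I_2$ of $h(A(0,\cdot))$ are open intervals around $0$ with $I_1+I_2=h(\R)$. The continuous map $f=g\circ h^{-1}$ satisfies $f(\xi+\eta)=f(\xi)+f(\eta)$ on $I_1\times I_2$. So $f(\xi)=\gamma\xi$ near $0$ for some $\gamma>0$. The equation then shows that $f$ has derivative $\gamma$ on $I_1$ and on $I_2$. Hence $f(\xi)=\gamma\xi$ on both intervals, and thus on their sum.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:CE}}

We use two published results. Let $I$ be finite, and let $f:\R^I\to\R$ be continuous and strictly increasing in each coordinate. Call $F\subseteq I$ \emph{separable} if the ordering that $f$ induces on $\R^F$ does not depend on the other coordinates.
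\begin{itemize}
\item If two separable sets intersect and neither contains the other, then their union, intersection, and symmetric difference are separable \citep[Theorem~1]{gorman}.
\item If $|I|\ge3$ and all subsets of $I$ are separable, then the ordering induced by $f$ is represented by a sum of continuous functions of single coordinates \citep[Theorem~3]{debreu}.
\end{itemize}

(i) \emph{Sufficiency:} Given a utility system, define $r$ by the second equation in (\ref{eq:sep}), with $u_{S,\pi}$ in place of $u_\pi$. This is possible because the right-hand side lies between $u_{S,\rho}(\min z)$ and $u_{S,\rho}(\max z)$. The operator is regular. Removing several players amounts to summing over all partitions that restrict to $\rho$, so it is path independent, and $\Sh^r=\Sh^u$. Theorem~\ref{thm:BC} gives \ax{EF} and \axr{BC}, while \ax{CO} and \ax{SMO} are clear.

\emph{Necessity:} By Theorem~\ref{thm:BC}, \ax{WPI} holds and $\varphi=\Sh^r$. For $i\in S$, the payoff $\varphi_i(z\delta_S)$ is a fixed positive multiple of $A_M(z)$. So $\varphi$ determines the aggregators, and they are continuous and strictly increasing.

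Let $M=\{1,2,3\}$ be any three players outside $S$. The five partitions of $M$ are $\pi_0=\{\{1\},\{2\},\{3\}\}$, $\pi_4=\{M\}$, and $\pi_i=\{\{i\},M\setminus i\}$ for $i\in M$. For $\{i,j,k\}=M$, the two fibers of player $i$ are $\{\pi_i,\pi_4\}$ and $\{\pi_0,\pi_j,\pi_k\}$. They are separable for $A_M$, because $A_M=A_{M\setminus i}\circ r_i$ and $A_{M\setminus i}$ is strictly increasing. By Gorman's theorem, so are
\begin{gather*}
\{\pi_i,\pi_j\}=\{\pi_i,\pi_4\}\triangle\{\pi_j,\pi_4\},\qquad
\{\pi_0,\pi_i\}=\{\pi_0,\pi_i,\pi_j\}\cap\{\pi_0,\pi_i,\pi_k\},\\
\{\pi_0,\pi_4\}=\{\pi_0,\pi_i\}\triangle\{\pi_i,\pi_4\}.
\end{gather*}
Thus all two-element sets are separable. Larger sets are separable as successive unions, and singletons are separable by monotonicity.

By Debreu's theorem, a sum $\sum_\pi g_\pi(z(\pi))$ of continuous, strictly increasing functions represents the ordering induced by $A_M$. Put $h_M=\sum_\pi g_\pi$, normalized by $h_M(0)=0$ and $h_M(1)=1$. The profile $z$ and the constant profile $A_M(z)$ have the same aggregate, so $h_M(A_M(z))=\sum_\pi g_\pi(z(\pi))$.

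For a two-player set $L\subset M$, we have $A_L(y)=A_M(y^\uparrow)$. So $h_M\circ A_L$ is additively separable too. By Lemma~\ref{lem:uniq}, $h_M=h_{M'}$ whenever the three-player sets $M$ and $M'$ share two players. Any two three-player sets outside $S$ are linked by a chain of such pairs. Hence all $h_M$ equal one function $h_S$.

Lemma~\ref{lem:sep} with $h=h_S$ now provides the functions $u_{S,\pi}$. They form a utility system with $u_{S,\emptyset}=h_S$, and $\varphi=\Sh^u$. The second equation in (\ref{eq:sep}) shows that $r$ is the path independent operator constructed above, and that it is determined by $\varphi$.

(ii) \emph{Sufficiency:} Take $u_{S,\pi}(\xi)=p(\pi)(e^{\theta\xi}-1)/\theta$, or $p(\pi)\xi$ if $\theta=0$. The operator from (i) satisfies \ax{WPI}, \ax{CI}, and \ax{TI}, and Theorem~\ref{thm:HM} applies.

\emph{Necessity:} By Theorem~\ref{thm:HM}, \ax{WPI}, \ax{CI}, and \ax{TI} hold and $\varphi=\Sh^r$. Monotonicity and \ax{TI} give $|A_M(y)-A_M(z)|\le\max_\pi|y(\pi)-z(\pi)|$. So $\varphi$ is continuous, and the construction in (i) applies. Given $S$ and $S'$, apply Lemma~\ref{lem:uniq} to a two-player set outside $S\cup S'$. By \ax{CI}, we get $h_S=h_{S'}$. So $h=h_S$ and $u_\pi=u_{S,\pi}$ do not depend on $S$.

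Fix $c$ and put $g(\xi)=h(\xi+c)-h(c)$. By \ax{TI}, $g\circ A_L$ is additively separable for two-player sets $L$. Lemma~\ref{lem:uniq} gives $g=\gamma(c)h$, where $\gamma(c)=h(1+c)-h(c)$ is positive and continuous in $c$. Evaluating (\ref{eq:sep}) at $\xi e_\pi+c$ and at $c$ yields
\begin{equation}\label{eq:fe}
u_\pi(\xi+c)=u_\pi(c)+\gamma(c)u_\pi(\xi).
\end{equation}
If $\gamma\equiv1$, every $u_\pi$ is linear, and we put $\theta=0$. Otherwise, interchanging $\xi$ and $c$ gives $u_\pi(\xi)(\gamma(c)-1)=u_\pi(c)(\gamma(\xi)-1)$. So every $u_\pi$ is a non-zero multiple of $\gamma-1$. Then (\ref{eq:fe}) becomes $\gamma(\xi+c)=\gamma(\xi)\gamma(c)$, and $\gamma(\xi)=e^{\theta\xi}$ for some $\theta\ne0$.

In both cases, $u_\pi=p(\pi)h$ with $p(\pi)=u_\pi(1)>0$. By Lemma~\ref{lem:sep}, $p$ is a consistent random partition and $\varphi=\Sh^{p,\theta}$.

(iii) \emph{Sufficiency:} Let $(r_iz)(\rho)$ be the conditional expectation of $z$ on $F_i(\rho)$ if $p(\rho)>0$, and use the singleton operator otherwise. This operator is regular and preserves expectations. So it satisfies \ax{WPI}, and its aggregators are the expectations under $p$. Theorem~\ref{thm:SC} applies, and \ax{MO} is clear.

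\emph{Necessity:} By Theorem~\ref{thm:SC} and \ax{MO}, we have $\varphi=\Sh^r$, and $A_M$ is independent of $S$, additive, and non-decreasing. So $A_M(z)=\sum_\pi p(\pi)z(\pi)$ with $p\ge0$. The coefficients sum to $A_M(1)=1$, and $A_M(e_\rho^\uparrow)=A_{M\setminus i}(e_\rho)$ shows that $p$ is consistent.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:MPW}}

The following lemma shows that no symmetry assumption is needed to identify $p^\star$.

\begin{lemma}\label{lem:ker}
Let $m\ge2$. If $q:\Pi(M)\to\R$ sums to zero over every fiber and takes equal values on adjacent partitions, then $q=0$.
\end{lemma}

\emph{Proof.} Suppose not. Among the partitions with $q(\pi)\ne0$, consider those with the most blocks. If this is the partition into singletons, then a fiber containing it consists of it and $m-1$ adjacent partitions. This gives $m\,q(\pi)=0$, a contradiction.

Otherwise, choose such a $\pi$ and a block $B\in\pi$ with $|B|\ge2$ so that $|B|$ is minimal. If $|B|=2$, splitting $B$ gives an adjacent partition with more blocks, a contradiction. If $|B|\ge3$, take $i\in B$. Every other member of $F_i(\pi_{-i})$ either has more blocks than $\pi$, or has equally many blocks and contains the smaller non-singleton block $B\setminus i$. So $q$ vanishes on all of them, and hence at $\pi$, again a contradiction.\hfill$\square$

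\medskip

\emph{Existence:} The operator $r^\star$ is regular and satisfies \ax{WPI}, \ax{CI}, and \ax{AD}, so Theorems~\ref{thm:BC}, \ref{thm:SC}, and~\ref{thm:HM} apply. The MPW solution is linear and assigns $d$ to the additive game $d$, which gives \ax{SS} and \ax{CS}. It satisfies \ax{SI} because $p^\star$ takes equal values on adjacent partitions.

\emph{Uniqueness:} In each of the three cases, \ax{WPI} holds and $\varphi=\Sh^r$. Thus $\varphi(z\delta_S)=A_{S,M}(z)\Sh(\delta_S)$, and no coordinate of $\Sh(\delta_S)$ is zero. By \ax{SI}, $A_{S,M}$ is invariant under interchanging the values of $z$ at two adjacent partitions.

We next show that, for every two-player set $L$ disjoint from $S$,
\begin{equation}\label{eq:refl}
A_{S,L}(c-z)=c-A_{S,L}(z)\qquad(z\in X_L,\ c\in\R).
\end{equation}
In cases (i) and (ii), \ax{CI} lets us assume $s=1$, so that $S\cup L\ne\UU$. In case (i), (\ref{eq:refl}) then follows from \ax{AD}. In case (ii), \ax{SS} gives $A_{S,L}(-z)=-A_{S,L}(z)$, and (\ref{eq:refl}) follows from \ax{TI}. In case (iii), choose $d\in\R^{S\cup L}$ with $d(S)=c$. Then
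\[
\varphi(d-z\delta_S)=d+\bigl(A_{S,L}(c-z)-c\bigr)\Sh(\delta_S),
\]
and \ax{CS} gives (\ref{eq:refl}).

The two partitions of $L$ are adjacent. For $z=(z_1,z_2)$ and $c=z_1+z_2$, the profile $c-z$ is $(z_2,z_1)$. So (\ref{eq:refl}) yields $A_{S,L}(z)=(z_1+z_2)/2$.

Fix $S$ and apply Lemma~\ref{lem:sep} with $h$ the identity. We have $u_\pi=u_{\pi'}$ for adjacent $\pi$ and $\pi'$. We claim that $u_\pi(\xi)=p^\star(\pi)\xi$ for all $\pi\in\Pi(M)$ and $\xi\in\R$. This is clear for $m\le1$. For $m\ge2$, it follows by induction from Lemma~\ref{lem:ker}, applied to $q(\pi)=u_\pi(\xi)-p^\star(\pi)\xi$. The two equations in (\ref{eq:sep}) now state that $\varphi=\MPW$ and $r=r^\star$.\hfill$\square$

\end{document}
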